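\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\cpd}{cpd}
\DeclareMathOperator{\gcpd}{gcpd}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Polytopes with Preassigned Automorphism Groups\\ below the Linear Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the automorphism group of a convex $d$-polytope may have no faithful real representation of degree less than $d^{(1-o(1))\log_2 d}$. The polytope can be taken simplicial, simple or cubical, and the group acts smoothly on the $(d-1)$-sphere. We also show that, once an abelian normal Hall subgroup is factored out, degree $d^{O(\log d)}$ always suffices.
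\end{abstract}

\section{Introduction}

A convex polytope carries two groups: the isometries that preserve it, and the automorphisms of its face lattice. In three dimensions there is little reason to tell them apart, since by a theorem of Mani \cite{Mani} every convex polyhedron has a realization in which all automorphisms are isometries. This fails in dimension four \cite{BEK}. Even there, however, the automorphism group is isomorphic to a group of isometries of the ambient space, and one may wonder whether this much survives in all dimensions.

Schulte and Williams \cite{SW} proved that every finite group $\Gamma$ is the automorphism group of a convex polytope, their construction having dimension at most $n$ for a subgroup of $S_{n+1}$. Doignon \cite{Doi} gave a shorter proof of existence. Schulte, Sober\'on and Williams \cite{SSW} showed that for $d\geq 3$ every subgroup of the automorphism group of a convex $d$-polytope is the full automorphism group of another one. They introduced the least dimensions $\cpd(\Gamma)$ and $\gcpd(\Gamma)$ in which $\Gamma$ is, respectively, the automorphism group or the symmetry group of a convex polytope. Chirvasitu, Ladisch and Sober\'on \cite{CLS} identified $\gcpd(\Gamma)$ as the least degree of a faithful real representation. They noted that
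\begin{equation}\label{linear}
\cpd(\Gamma)\leq\gcpd(\Gamma)\qquad\text{whenever }\gcpd(\Gamma)\geq 3,
\end{equation}
and proved equality in this range for elementary abelian groups. To our knowledge (\ref{linear}) is the best general bound to date, and no group has been known for which it is strict. Is the least dimension of a polytope with a given group simply a matter of linear algebra?

It is not. We first show that for $d\geq 3$ the automorphism groups of convex $d$-polytopes are exactly the groups that act faithfully on a PL $(d-1)$-sphere, and that nothing is lost by requiring the polytope to be simplicial, simple or cubical (Theorem~\ref{char}). This settles Open Question~2 of \cite{SW}, in every dimension $d\geq3$ in which the group occurs at all. We then construct, for every large $d$, a group with
\[ \cpd(\Gamma)\leq d\qquad\text{and}\qquad \gcpd(\Gamma)\geq d^{(1-o(1))\log_2 d}\]
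(Theorem~\ref{lower}). These groups act smoothly on $S^{d-1}$, which answers Zimmermann's question \cite{Zim} whether a finite group can act smoothly and faithfully on $S^{d-1}$ without being isomorphic to a subgroup of $O(d)$. Finally, we prove that $\cpd(\Gamma)\leq d$ implies
\[ \gcpd(\Gamma)\leq \omega(\Gamma)\,d^{O(\log d)}\qquad\text{and}\qquad \gcpd(\Gamma/A)\leq d^{O(\log d)},\]
where $\omega(\Gamma)$ is the number of primes dividing $|\Gamma|$ and $A$ is an abelian normal Hall subgroup (Theorem~\ref{upper}). So for groups without such a subgroup, or with at most $d^{O(\log d)}$ prime divisors, the largest possible value of $\gcpd(\Gamma)$ is $d^{\Theta(\log d)}$. We do not know whether the factor $\omega(\Gamma)$ is needed.

\section{Basic Notions}

All groups are finite, logarithms are to base $2$, and implied constants are absolute. We write $\Gamma(P)$ for the automorphism group of the face lattice of a convex polytope $P$. The polytope is \emph{simplicial} if its facets are simplices, \emph{simple} if its dual is simplicial, and \emph{cubical} if its facets are combinatorial cubes. To \emph{stack} a facet is to add a new vertex slightly beyond that facet and take the convex hull.

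A \emph{PL $(d-1)$-sphere} is a simplicial complex that is piecewise linearly homeomorphic to the boundary of a $d$-simplex. Actions on simplicial complexes are by simplicial automorphisms. An automorphism of a PL sphere that fixes every vertex of one facet is the identity, as one sees by passing from facet to adjacent facet. A barycentric subdivision is a \emph{flag complex}, meaning that pairwise adjacent vertices span a simplex. Its vertices have \emph{types}, the dimensions of the faces they represent. The types are distinct on each simplex and are preserved by the automorphisms of the original complex. After subdividing we may therefore assume that fixed point sets are subcomplexes.

We use the following results.
\begin{enumerate}
\item[(R1)] Every PL sphere has an iterated barycentric subdivision isomorphic to the boundary complex of a convex polytope \cite{AI}. Further barycentric subdivision preserves this property \cite{SW}.
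\item[(R2)] If $q\geq 5$ and $q\equiv\pm3\pmod 8$, then $\PSL_2(q)$ acts without a global fixed point on a finite $2$-dimensional CW complex with the integral homology of a point \cite[Theorem A]{OS}. By equivariant simplicial approximation the complex may be taken simplicial.
\item[(R3)] A compact contractible smooth manifold of dimension at least $6$ with simply connected boundary is diffeomorphic to a disk (Smale; see \cite[\S9]{Mil}).
\item[(R4)] A smooth action of a finite group on a compact manifold is simplicial for some smooth triangulation \cite{Ill}. For the standard sphere such a triangulation is a PL sphere.
\item[(R5)] Let a $p$-group $P$ act on a PL $(d-1)$-sphere $\Sigma$. By Smith theory, for each $L\leq P$ the fixed set $\Sigma^L$ has the mod $p$ homology of a sphere, of dimension $n(L)-1$ say, with $n(L)=0$ if $\Sigma^L=\emptyset$. By Dotzel and Hamrick \cite{DH}, $P$ has a real representation $V_P$ with $\dim V_P^L=n(L)$ for all $L\leq P$.
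\end{enumerate}
In (R5) we have $\dim V_P=d$. If the action is faithful then so is $V_P$, because a proper subcomplex of $\Sigma$ has no homology in degree $d-1$.

A \emph{section} of a group is a quotient of a subgroup, and a \emph{Hall subgroup} is one whose order is prime to its index. Representations are complex unless called real. For components and the generalized Fitting subgroup we refer to \cite{Asch}. Section~\ref{secupper}, and only that section, uses the classification of finite simple groups, with the standard data in \cite{GLS}.

\section{From Spheres to Polytopes}

This section turns the problem into one about group actions. The equivalence of (a) and (c) below also follows by combining (R1) with \cite{SSW}. We break unwanted symmetries by inserting complexes of different sizes into different orbits of chambers, as in \cite{SW,SSW}, but we insert only stacks of simplices.

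\begin{theorem}\label{char}
For $d\geq 3$ and a finite group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\Gamma$ is the automorphism group of a convex $d$-polytope.
\item[\rm(b)] $\Gamma$ is the automorphism group of a simplicial, of a simple, and of a cubical convex $d$-polytope.
\item[\rm(c)] $\Gamma$ acts faithfully on a PL $(d-1)$-sphere.
\end{enumerate}
If these hold for $d$, they hold in all larger dimensions.
\end{theorem}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by subdividing the boundary complex. The last claim follows by suspension. Assume (c).

By (R1), $\Gamma$ acts faithfully on a barycentric subdivision $\Delta$ that is the boundary complex of a convex polytope. The action preserves types. Every vertex of $\Delta$ has valency greater than $d$, since a vertex of valency $d$ and its neighbors would be $d+1$ pairwise adjacent vertices.

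Assign to the facets $C$ integers $s(C)\geq d$, equal exactly when the facets lie in the same $\Gamma$-orbit. List the vertices of $C$ by type as $w_1,\ldots,w_d$, and for $i=1,\ldots,s(C)$ stack the facet $\{w_i,\ldots,w_{d+i-1}\}$ with a new vertex $w_{d+i}$. Call these new vertices the \emph{stack} over $C$. Doing this for all $C$ gives a simplicial polytope $P$ with $\Gamma\leq\Gamma(P)$.

Let $\gamma\in\Gamma(P)$. In any vertex set containing a new vertex, the one added last has at most $d$ neighbors. So the vertices of $\Delta$ form the largest set inducing a subgraph with all valencies greater than $d$, and $\gamma$ preserves this set. The components of the rest of the graph are the stacks, and the stack over $C$ has $s(C)$ vertices. After composing $\gamma$ with an element of $\Gamma$ we may thus assume that it preserves the stack over some $C$, and hence its set of outside neighbors $w_1,\ldots,w_d$. For $j\leq d$ the vertex $w_j$ has exactly $j$ neighbors in the stack, and that of $w_1$ is $w_{d+1}$. So $\gamma$ fixes each vertex of the facet $\{w_1,\ldots,w_{d-1},w_{d+1}\}$ of $P$, and $\gamma=1$. Hence $\Gamma(P)=\Gamma$. The dual of $P$ is the required simple polytope.

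For the cubical polytope, place the origin inside $P$. Each $x\in\RR^d$ is uniquely a combination $\sum t_v v$ of the vertices, with $t_v\geq0$ and support a face of $P$. Put
\[ h(x)=\sum_v t_v+\varepsilon\max_v t_v .\]
For a facet $F$ and a vertex $v$ of $F$, the points of the cone over $F$ at which $t_v$ is maximal form a cone over a cube. These cones make up a complete fan, and $h$ is linear on each. Across a wall inside the cone over a facet, $h$ is strictly convex because of the second term. Across the other walls it is strictly convex because of the first term, if $\varepsilon>0$ is small. So $Q=\{h\leq 1\}$ is a cubical polytope. Its nonempty proper faces correspond to the intervals in the poset of nonempty proper faces of $P$. In particular its graph is the Hasse diagram of that poset, its facets are the intervals $[v,F]$, and $\Gamma\leq\Gamma(Q)$.

A face of $P$ with $j$ vertices, $2\leq j\leq d-1$, has valency at least $j+(d-j+1)$ in $Q$. So the $d$-valent vertices of $Q$ are the facets of $P$ and the last vertices of the stacks. No facet of $P$ contains two of the latter. Hence the facets of $P$ are exactly the vertices of $Q$ that are the only $d$-valent vertex of some facet of $Q$. The dimension of any face of $P$ is determined by its distance from this set in the graph of $Q$. Every automorphism of $Q$ therefore comes from one of $P$, and $\Gamma(Q)=\Gamma$.
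\end{proof}

\section{The Construction}

We now construct actions on spheres far below the linear dimension. The group $\SL_2(q)$ has no small representation in which its center acts nontrivially, but all of its proper subgroups do. We assemble these into a vector bundle of rank $2$ over a contractible complex. On taking $k$-fold products, the dimension of the base is multiplied by $k$ and the rank of the bundle becomes $2^k$, while the degree of a faithful representation grows roughly like $(q/2)^k$.

Let $q\geq 11$ be a prime with $q\equiv 3\pmod 8$, and put $\tilde S=\SL_2(q)$ and $S=\PSL_2(q)$. Fix an injective homomorphism $\varphi\colon\FF_{q^2}^*\to\CC^*$. For $g\in\tilde S$ with eigenvalues $\mu^{\pm1}$ let
\[ \theta(g)=\varphi(\mu)+\varphi(\mu)^{-1}.\]
This is the Brauer lift of the natural module, as in Green \cite{Gre}. Its restriction to any proper subgroup $H$ is the character of a representation $U_H$ of degree $2$. Indeed, if $q\nmid |H|$, then every Brauer character of $H$ is an ordinary character. If $q$ divides $|H|$, then $H$ contains just one subgroup of order $q$, since two would generate $\tilde S$. So $H$ fixes a line in $\FF_q^2$, and $\theta|_H$ is a sum of two linear characters.

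\begin{lemma}\label{bundle}
There are a finite contractible $3$-dimensional simplicial complex $X$, on which $S$ acts without a global fixed point, and an $\tilde S$-equivariant complex vector bundle $\xi$ of rank $2$ over $X$, on which $-1\in\tilde S$ acts as the scalar $-1$.
\end{lemma}

\begin{proof}
Let $X_0$ be the complex of (R2), subdivided so that the stabilizer of each simplex fixes it pointwise. We build $\xi$ over $X_0$ one orbit of simplices at a time, so that the fiber at a point with stabilizer $H<\tilde S$ has character $\theta|_H$. Over an orbit of vertices take $\tilde S\times_H U_H$. Now let $\sigma$ be an edge or triangle with stabilizer $H$, and suppose that $\xi$ is defined on $\partial\sigma$. There $H$ acts trivially on the base, with character $\theta|_H$ on each fiber. So $\xi|_{\partial\sigma}=\bigoplus_\rho\rho\otimes\xi_\rho$, where $\rho$ runs through the irreducible representations of $H$ and each $\xi_\rho$ is a complex bundle of constant rank. Such bundles over $S^0$ or $S^1$ are trivial. Hence $\xi|_{\partial\sigma}\cong\partial\sigma\times U_H$, which extends over $\sigma$ and, by translation, over its orbit. Since $\theta(-1)=-2$, the element $-1$ acts as required.

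Let $X$ be the join of $X_0$ with the discrete set $S$, on which $S$ acts by left multiplication. Thus $X$ consists of $|S|$ cones over $X_0$, permuted freely. It is acyclic because $X_0$ is, and simply connected by van Kampen's theorem, so it is contractible. Complex bundles over a $2$-complex are classified by their rank and first Chern class, and $H^2(X_0;\mathbb Z)=0$. So $\xi$ is trivial if we forget the action. Extend it over one cone, letting $-1$ act as a scalar, and translate to the other cones.
\end{proof}

Next we place $X$ in a small representation of $S$. Let $w(q)$ be the least dimension of a real representation $W$ of $S$ in which every proper subgroup is the stabilizer of a vector. The regular representation shows that $w(q)\leq|S|$.

\begin{lemma}\label{embed}
We have $w(q)\leq q^{1+o(1)}$. The complex $X$ embeds equivariantly, as a union of geometric simplices, in a faithful real representation of $S$ of dimension $4(1+w(q))$.
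\end{lemma}

\begin{proof}
A subgroup $H$ is the stabilizer of a basis vector of $\RR[S/H]$. Split this vector into components lying in irreducible summands. Then $H$ is the intersection of their stabilizers, and at most $\log|S|$ of the components suffice. Each summand has dimension at most $2(q+1)$. By Dickson's list \cite[II.8]{Hup}, the number of conjugacy classes of subgroups of $S$ is at most a constant times the total number of divisors of $q-1$ and $q+1$, which is $q^{o(1)}$. Summing over the classes gives the first claim.

Subdivide $X$ barycentrically. Vertex stabilizers are proper subgroups, so there is an equivariant injection $u$ of the vertex set into $W$: send each orbit to an orbit with the same stabilizers, using different radii for different orbits. Write a point of $X$ as $\sum_{i=0}^3t_iv_i$ with $v_i$ of type $i$, and map it to
\[ \big(t_i,\;t_i\,u(v_i)\big)_{i=0}^3\in(\RR\oplus W)^4 .\]
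This map is equivariant and linear on simplices. It is injective, since the image determines each $t_i$, and determines $v_i$ when $t_i>0$.
\end{proof}

Thickening an equivariant bundle over a contractible complex is a known way of producing actions on disks; see Oliver \cite{Oli}. We prove the form we need.

\begin{lemma}\label{thicken}
Let $\Gamma$ act orthogonally on $\RR^a$, and let $Y\subset\RR^a$ be a contractible union of finitely many convex polytopes permuted by $\Gamma$. Let $\eta$ be an equivariant real vector bundle of rank $b\geq3$ over $Y$, where $a+b\geq6$. Then $\Gamma$ acts smoothly on $S^{a+b-1}$, in such a way that any element acting trivially also acts trivially on $\RR^a$ and on $\eta$.
\end{lemma}

\begin{proof}
The bundle $\eta$ is a summand of $Y\times U$ for an orthogonal representation $U$ (see \cite{Seg}), so it is given by an equivariant map from $Y$ to the orthogonal projections of $U$. Approximate this map by a polynomial map into the symmetric operators, average over $\Gamma$, and take the sum of the eigenspaces with eigenvalues greater than $1/2$. This extends $\eta$, up to isomorphism, to a smooth equivariant subbundle of $O\times U$ over an invariant open neighborhood $O$ of $Y$.

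Let $f(x)=\prod_\sigma{\rm dist}(x,\sigma)^2$, the product being over the polytopes that make up $Y$. This function is invariant, proper, semialgebraic and of class $C^1$, and its zero set is $Y$. By the semialgebraic Sard theorem it has finitely many critical values. Choose $c>0$ so that $N=\{f\leq4c\}$ lies in $O$ and $(0,4c]$ contains no critical value. As $Y$ is a contractible neighborhood retract, there is $0<\delta<c/3$ for which the inclusion $\{f\leq3\delta\}\subset\{f<c\}$ is null-homotopic. Choose an invariant polynomial $h$ so close to $f$ in the $C^1$ norm on $N$ that $|h-f|<\delta$ on $N$, and $dh\neq0$ wherever $\delta\leq f\leq4c$.

For $2\delta\leq t\leq2c$, the set $N_t=\{x\in N\mid h(x)\leq t\}$ lies in the interior of $N$, and $t$ is a regular value of $h$ there. So $N_{2\delta}\subset N_{2c}$ is a homotopy equivalence of compact manifolds. It factors through $\{f\leq3\delta\}\subset\{f<c\}$, so $N_{2c}$ is contractible. Its interior contains $Y$. Now put
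\[ M=\{(x,v)\mid x\in N,\ v\in\eta_x,\ h(x)+|v|^2\leq2c\}.\]
This is a compact smooth manifold of dimension $a+b$, on which $\Gamma$ acts smoothly, and it deformation retracts to $N_{2c}$. In $\partial M$ the locus $v=0$ has codimension $b\geq3$. Its complement is an $S^{b-1}$-bundle over the interior of $N_{2c}$, hence is simply connected. So $\partial M$ is simply connected, and $M$ is a disk by (R3). An element acting trivially on $\partial M$ fixes an open subset of $\RR^a$ pointwise, as well as the spheres in the fibers over it.
\end{proof}

For $k\geq1$ let $\Gamma_{q,k}$ be the central product of $k$ copies of $\tilde S$, that is,
\[ \Gamma_{q,k}=\tilde S^k\big/\{(\epsilon_1,\ldots,\epsilon_k)\mid \epsilon_i=\pm1,\ \epsilon_1\cdots\epsilon_k=1\}.\]
Its center is generated by an involution $z$, and the quotient by the center is $S^k$. A faithful representation has an irreducible constituent on which $z$ acts as $-1$. This constituent is a tensor product of $k$ nontrivial irreducible representations of $\tilde S$, each of degree at least $(q-1)/2$. Hence
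\begin{equation}\label{big}
\gcpd(\Gamma_{q,k})\geq\Big(\frac{q-1}{2}\Big)^k .
\end{equation}

On the other hand, Lemma~\ref{embed} places $Y=X^k$ in a faithful representation of $S^k$ of dimension $4k(1+w(q))$, to which we may add trivial summands. Let $\eta$ be the external tensor product over $\CC$ of $k$ copies of $\xi$. It has real rank $2^{k+1}$, and a tuple $(\epsilon_1,\ldots,\epsilon_k)$ of signs acts on it as the scalar $\epsilon_1\cdots\epsilon_k$. So $\Gamma_{q,k}$ acts on $\eta$, with $z$ acting as $-1$. By Lemma~\ref{thicken}, the group $\Gamma_{q,k}$ acts smoothly and faithfully on $S^{d-1}$ whenever
\begin{equation}\label{small}
d\geq4k(1+w(q))+2^{k+1}.
\end{equation}
By (R4) and Theorem~\ref{char}, it is then the automorphism group of a convex $d$-polytope. For example, $w(11)\leq660$ gives
\[ \cpd(\Gamma_{11,7})\leq18764,\qquad \gcpd(\Gamma_{11,7})\geq5^7=78125 .\]

Now fix $0<\varepsilon<1$ and let $d$ be large. Take $k=\lfloor\log d\rfloor-2$, and a prime $q\equiv3\pmod8$ between $d^{1-\varepsilon/2}$ and $2d^{1-\varepsilon/2}$, which exists by the prime number theorem for progressions. Both terms in (\ref{small}) are then at most $d/2$, while the right side of (\ref{big}) exceeds $d^{(1-\varepsilon)\log d}$. The group has $O(\log d)$ prime divisors, and its only nontrivial abelian normal subgroup is $\langle z\rangle$. We have proved the following.

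\begin{theorem}\label{lower}
For every $\varepsilon>0$ and all sufficiently large $d$ there is a finite group $\Gamma$ with these properties.
\begin{enumerate}
\item[\rm(a)] $\Gamma$ is the automorphism group of a simplicial, of a simple, and of a cubical convex $d$-polytope, and it acts smoothly and faithfully on $S^{d-1}$.
\item[\rm(b)] Every faithful real representation of $\Gamma$ has degree greater than $d^{(1-\varepsilon)\log_2d}$.
\item[\rm(c)] $\omega(\Gamma)=O(\log d)$, and $\Gamma$ has no nontrivial abelian normal Hall subgroup.
\end{enumerate}
\end{theorem}

\section{The Upper Bound}\label{secupper}

Throughout this section $\Gamma$ acts faithfully on a PL $(d-1)$-sphere $\Sigma$, with $d\geq3$. For subgroups $L$ of prime power order we use the numbers $n(L)$ and representations $V_L$ of (R5). The function $n$ is invariant under conjugation in $\Gamma$. Our aim is to find, for each minimal normal subgroup, a small representation of $\Gamma$ that is nontrivial on it.

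We begin by bounding the simple sections. The first lemma is a standard argument from transformation groups; compare \cite{GZ}, where it is shown that only finitely many nonabelian simple groups act smoothly on spheres of a given dimension.

\begin{lemma}\label{euler}
Let $M\neq1$ be an elementary abelian $p$-subgroup normalized by $H\leq\Gamma$. Then $M$ has a nontrivial linear character $\lambda$ with $n(\ker\lambda)>n(M)$ whose $H$-orbit has at most $d$ elements.
\end{lemma}

\begin{proof}
Decomposing $V_M$ shows that the numbers $n(M_0)-n(M)$, for $M_0$ of index $p$ in $M$, sum to $d-n(M)>0$. Choose $M_0$ with $c=n(M_0)-n(M)>0$, and $\lambda$ with kernel $M_0$. Then $M_0$ has at most $d/c$ conjugates under $H$, which suffices if $p=2$.

Let $p$ be odd, so that $c$ is even. Suppose $g\in N_H(M_0)$ acts on $C=M/M_0$ as multiplication by $a\in\FF_p^*$. It is enough to show that $a^c=1$. The group $C$ acts freely on $\Sigma^{M_0}\setminus\Sigma^M$, so the augmented mod $p$ cochain complexes of $\Sigma^{M_0}$ and $\Sigma^M$ have the same Tate hypercohomology. This gives a $g$-equivariant isomorphism
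\[ \hat H^0(C;\FF_p)\otimes\tilde H^{n(M_0)-1}(\Sigma^{M_0};\FF_p)\cong\hat H^c(C;\FF_p)\otimes\tilde H^{n(M)-1}(\Sigma^M;\FF_p).\]
The two groups $\tilde H$ are reductions of infinite cyclic groups, namely integral cohomology modulo torsion, so $g$ acts on them by signs. It acts trivially on $\hat H^0$, and by $a^{\pm c/2}$ on $\hat H^c$. Hence $a^{c/2}=\pm1$.
\end{proof}

\begin{lemma}\label{frob}
Suppose $\Gamma$ has a section $U\rtimes T$, where $U\neq1$ is an elementary abelian $r$-group and $T$ is cyclic and acts freely on $U\setminus\{1\}$. Then $|T|\leq d^2$.
\end{lemma}

\begin{proof}
We may assume that $U$ is irreducible. Note that $r\nmid|T|$, and that $T$ acts freely on the nontrivial characters of $U$. By the Frattini argument, $\Gamma$ has an $r$-subgroup $R$ mapping onto $U$ and normalized by an element $x$ of order prime to $r$ that acts on $U$ as a generator of $T$. Take $R$ minimal. By Maschke's theorem, $R/\Phi(R)\cong U$.

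If $R$ is abelian, then its last nontrivial power subgroup $R^{r^j}$ is isomorphic to $U$ as an $\langle x\rangle$-module, and Lemma~\ref{euler} gives $|T|\leq d$. Otherwise let $\Lambda$ be the set of linear characters $\mu$ of $U$, viewed as characters of $R$, such that $\mu\psi=\psi$ for some irreducible constituent $\psi$ of $V_R\otimes\CC$. Such a $\mu$ occurs in $\psi\bar\psi$, so $|\Lambda|\leq d^2$. As $V_R$ is faithful, some $\psi$ is nonlinear, hence induced from a normal subgroup of index $r$. Thus $\Lambda$ contains a nontrivial character.

For a given $\psi$ the characters $\mu$ form a group, so $\Lambda$ depends only on the Galois classes of the constituents. The average of the Galois conjugates of the character of $V_R$ is determined by the values of $n$ on cyclic subgroups, and so is $x$-invariant. Therefore $\Lambda$ is $x$-invariant, and $|T|\leq|\Lambda|$.
\end{proof}

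The next proof uses subgroups of parabolic subgroups in the manner of Landazuri and Seitz \cite{LS}.

\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple section of $\Gamma$.
\begin{enumerate}
\item[\rm(a)] The primes dividing $|S|$, the order of $\Out(S)$, and the least degree of a nontrivial representation of $S$ are at most $d^{O(1)}$.
\item[\rm(b)] Let $K$ be quasisimple with $K/Z(K)\cong S$, and let $\nu$ be a faithful linear character of $Z(K)$. Then $K$ has a representation of degree at most $d^{O(1+j)}$ on which $Z(K)$ acts by $\nu$. Here either $j=0$, or $K$ contains a central product of $j$ quaternion groups of order $8$ whose center lies in $Z(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may ignore finitely many $S$, among them the sporadic groups and those with exceptional Schur multiplier. Every irreducible representation of $K$ has degree at most $|K|^{1/2}$.

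Let $S=A_\ell$. For each odd prime $r\leq\ell$ it contains the Frobenius group of order $r(r-1)/2$. So $\ell=O(d^2)$ by Lemma~\ref{frob} and Bertrand's postulate, and (a) follows. In (b) only the double cover needs attention. There $j=\lfloor\ell/4\rfloor$ four-groups with disjoint supports lift to commuting quaternion groups, and $|K|\leq\ell^\ell\leq d^{O(j)}$.

Let $S$ be of Lie type over $\FF_q$, of untwisted rank $\ell$. It has a section $\PSL_2(q)$ or ${\rm Sz}(q)$, whose Borel subgroup gives $(q-1)/2\leq d^2$. If $\ell>8$, then $S$ is classical and has a section $\PSL_t(q)$ with $t\geq\ell/2$. The latter contains $\FF_q^{t-1}\rtimes T$, where $T$ is the group of elements of norm $1$ in $\FF_{q^{t-1}}^*$. Hence $q^{t-2}\leq|T|\leq d^2$. In all cases $q^\ell\leq d^{O(1)}$. The three quantities in (a) are at most $q^{O(\ell)}$, the last by the action on the cosets of a suitable parabolic subgroup.

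For (b) we have $|K|\leq q^{O(\ell^2)}$, so we may assume $\ell>8$. Suppose $K$ is a quotient of one of the matrix groups ${\rm SL}$, ${\rm SU}$, ${\rm Sp}$, $\Omega$. In the matrix group take the stabilizer of a one-dimensional subspace, singular if there is a form. It has index $q^{O(\ell)}$, and its action on that subspace is a homomorphism to a cyclic group that is injective on the center. So $\nu$, viewed as a character of the center, extends to the stabilizer, and induction gives (b) with $j=0$.

Otherwise $q$ is odd and $K$ is a quotient of a spin group in dimension $t\geq2\ell$, in which the kernel $\{\pm1\}$ of the map to $\Omega$ survives. Then $j=\lfloor t/3\rfloor$ mutually orthogonal nondegenerate $3$-spaces give commuting subgroups ${\rm Spin}_3(q)\cong\SL_2(q)$, each containing a quaternion group with center $\{\pm1\}$. Again $|K|\leq d^{O(j)}$.
\end{proof}

The main difficulty lies with central subgroups, as Theorem~\ref{lower} would suggest. For a representation $V$ of a $p$-group, let $\theta_V(g)$ be the sum, with multiplicities, of those eigenvalues of $g$ that are $p$-th roots of unity. Equivalently, $\theta_V$ is the average of the Galois conjugates of the character of $V$ over the field $\QQ(\zeta_p)$.

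\begin{lemma}\label{count}
Let $K_1,\ldots,K_k$ be perfect groups with Sylow $p$-subgroups $R_1,\ldots,R_k$. Let $V\neq0$ be a representation of $R_1\times\cdots\times R_k$ with $V^{R_i}=0$ for all $i$. Suppose that $\theta_V$ takes equal values on elements conjugate in $K_1\times\cdots\times K_k$. Then $\dim V\geq2^k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Split $V=\bigoplus V_c$ according to the Galois classes $c$, over $\QQ(\zeta_p)$, of the irreducible constituents of $V|_{R_k}$. For $g\in R_1\times\cdots\times R_{k-1}$ we have
\[ \theta_{V_c}(g)=\frac1{|R_k|}\sum_{y\in R_k}\Big(\sum_{\psi\in c}\psi(1)\psi(y^{-1})\Big)\theta_V(gy),\]
since the inner sum lies in $\QQ(\zeta_p)$. So each $V_c$ satisfies the hypothesis for $k-1$, and we are done if two classes occur. Suppose only one occurs, consisting of characters of degree $e$. As a representation of $R_1\times\cdots\times R_{k-1}$, the space $V$ is then a sum of $e$ copies of a representation satisfying the hypothesis. So we are done if $e\geq2$.

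It remains to exclude a single class of linear characters. Let $\psi\neq1$ be one of them. For $y\in R_k$, the value $\theta_V(y)$ is $\psi(y)\dim V$ if $\psi(y)^p=1$, and is $0$ otherwise. Choose $y$ with $\psi(y)$ of order $p$. Then $\psi$ has the same value on a power of $y$ as on any $K_k$-conjugate of that power lying in $R_k$. The transfer homomorphism $K_k\to\CC^*$ defined by $\psi$ therefore sends $y$ to $\psi(y)^{|K_k:R_k|}\neq1$. This is impossible, as $K_k$ is perfect.
\end{proof}

\begin{lemma}\label{central}
Let $G$ be a section of $\Gamma$, with a central subgroup $Z$ of prime order $p$ and a faithful linear character $\lambda$ of $Z$. Suppose a Sylow $p$-subgroup $P$ of $G$ has a representation $V$ of degree $m$, $1\leq m\leq d$, on which $Z$ acts by $\lambda$, and that $\dim V^L=\dim V^{L'}$ whenever $L,L'\leq P$ are conjugate in $G$. Then $G$ has a representation of degree at most $d^{O(\log d)}$ on which $Z$ acts by $\lambda$.
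\end{lemma}

\begin{proof}
For any subgroup $L\leq G$ put $f(L)=\dim V^{L_p}$, where $L_p\leq P$ is conjugate to a Sylow $p$-subgroup of $L$. This is well defined and invariant under conjugation.

\smallskip\noindent\emph{Reduction.} Choose $N\leq G$ of largest order such that
\begin{equation}\label{red}
0<|G:N_G(N)|\,f(N)\leq m .
\end{equation}
The trivial subgroup qualifies. Since $f(N)>0$, we have $N\cap Z=1$. After conjugating $N$, we may assume that $P_1=P\cap N_G(N)$ is a Sylow subgroup of $N_G(N)$. Then $V^{P_1\cap N}$ is a representation of degree $f(N)$ of the Sylow subgroup $P_1N/N$ of $N_G(N)/N$. It satisfies the hypothesis of the lemma, and the associated function is $L/N\mapsto f(L)$. If a nontrivial subgroup $L/N$ satisfied (\ref{red}) for these new data, then $L$ would satisfy (\ref{red}) in $G$, contrary to the choice of $N$. Inflating and inducing from $N_G(N)/N$ to $G$ multiplies degrees by at most $m$. So we may assume that \emph{no subgroup $N\neq1$ satisfies} (\ref{red}).

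\smallskip\noindent\emph{Normal $p$-subgroups.} At once $O_{p'}(G)=1$. Suppose a normal elementary abelian $p$-subgroup $B$ properly contains $Z$. Let $N$ be the kernel of a character of $B$ occurring in $V$, so that $B=N\times Z$. The fixed spaces of the conjugates of $N$ are distinct isotypic components of $V|_B$, each of dimension $f(N)$. So $N\neq1$ satisfies (\ref{red}), a contradiction. Hence every abelian normal subgroup of $G$ is a cyclic $p$-group.

Let $C\geq Z$ be a maximal abelian normal subgroup, and put $G_1=C_G(C)$. As $G$ centralizes $Z$, the quotient $G/G_1$ is a $p$-group, so it equals $P/C_P(C)$. The characters of $C$ in $V$ are faithful, and this quotient permutes them freely. Thus $|G:G_1|\leq m$.

Put $F=O_p(G_1)$, and let $F_0/C$ consist of the elements of order at most $p$ in the center of $F/C$. By maximality, $Z(F)=Z(F_0)=C$. The automorphisms of $F_0$ that are trivial on $C$ and on $F_0/C$ correspond to the homomorphisms $F_0/C\to C$. There are $|F_0/C|$ of these, so all of them are inner. Hence $F=F_0C_F(F_0)$. The normal subgroup $C_F(F_0)/C$ of $F/C$ meets $F_0/C$ trivially, so it is trivial, and $F=F_0$. Thus $F/C$ is elementary abelian, and each irreducible representation of $F$ that is faithful on $C$ has degree $e=|F:C|^{1/2}$. One of them occurs in $V$. So $e\leq m$ and $|\GL(F/C)|\leq m^{4\log m}$.

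\smallskip\noindent\emph{Components.} Let $K_1,\ldots,K_k$ be the components of $G$. Put $R_i=P\cap K_i$, a Sylow subgroup of $K_i$, and write $K_J=\prod_{i\in J}K_i$. We claim that $V^{R_i}=0$ for all $i$. If not, take a nonempty set $J$ maximal subject to $f(K_J)>0$. The averaging projections $\pi_i$ onto $V^{R_i}$ commute. By maximality, $\bigcap_{i\in J}V^{R_i}$ is their joint eigenspace on which $\pi_i=1$ for $i\in J$ and $\pi_i=0$ for $i\notin J$. The same holds for the conjugates of $J$. These eigenspaces are independent and have dimension $f(K_J)$, so $K_J$ satisfies (\ref{red}). This proves the claim. Moreover
\[ \theta_V(g)=\sum_{z\in Z}\lambda(z)^{-1}f(\langle zg\rangle)\qquad(g\in P)\]
is invariant under conjugation in $G$. So Lemma~\ref{count} gives $k\leq\log m$.

\smallskip\noindent\emph{Conclusion.} Put $E=K_1\cdots K_k$. The generalized Fitting subgroup of $G_1$ is $FE$, so $C_{G_1}(FE)\leq FE$. Also $Z(K_i)\leq C$, by the maximality of $C$. Consider an element of $G_1$ that acts trivially on $F/C$, normalizes every $K_i$, and induces an inner automorphism of every $K_i/Z(K_i)$. It induces inner automorphisms of $F$ and of each $K_i$, and so lies in $FE$. By Lemma~\ref{simple}(a),
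\[ |G:FE|\leq m\cdot m^{4\log m}\cdot k!\,\prod_i|\Out(K_i/Z(K_i))|\leq d^{O(\log d)} .\]

Extend $\lambda$ to a character $\nu$ of $C$, necessarily faithful. Take a representation of $F$ of degree $e$ on which $C$ acts by $\nu$, and representations of the $K_i$ as in Lemma~\ref{simple}(b), with parameters $j_i$. Their tensor product is a representation of the central product $FE$, of degree at most $m\,d^{O(k+\sum j_i)}$. If $\sum j_i>0$, then $p=2$ and $G$ contains a central product of $\sum j_i$ quaternion groups with center $Z$. Any representation of that subgroup in which $Z$ acts by $\lambda$ has degree at least $2^{\sum j_i}$. Conjugating it into $P$ gives $\sum j_i\leq\log m$. Inducing from $FE$ to $G$ completes the proof.
\end{proof}

We can now state the counterpart of Theorem~\ref{lower}.

\begin{theorem}\label{upper}
There is an absolute constant $c$ with the following property. If $\Gamma$ is the automorphism group of a convex polytope of dimension at most $d$, where $d\geq3$, then
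\[ \gcpd(\Gamma)\leq\omega(\Gamma)\,d^{\,c\log d}.\]
Moreover, $\Gamma$ has an abelian normal Hall subgroup $A$ with $\gcpd(\Gamma/A)\leq d^{\,c\log d}$.
\end{theorem}

\begin{proof}
After subdivision and suspension, $\Gamma$ acts faithfully on a PL $(d-1)$-sphere. This is all that we use. We first show that for each minimal normal subgroup $M$ there is a representation of $\Gamma$ of degree at most $d^{O(\log d)}$ that is nontrivial on $M$.

Suppose $M$ is a product of $t$ nonabelian simple groups, one of which is $S$. Then $M$ contains an elementary abelian $2$-group of rank $t$, so $t\leq d$ by (R5). The group $N_\Gamma(S)/C_\Gamma(S)$ contains $S$ with index at most $|\Out(S)|$. By Lemma~\ref{simple}(a), it has a representation of degree at most $d^{O(1)}$ that is nontrivial on $S$. Inflate this to $N_\Gamma(S)$, which has index $t$, and induce to $\Gamma$.

Suppose $M$ is an elementary abelian $p$-group. Take $\lambda$ as in Lemma~\ref{euler}, with kernel $M_0$ and stabilizer $H$, so that $|\Gamma:H|\leq d$. Then $Z=M/M_0$ is central in $G=H/M_0$. Let $P$ be a Sylow $p$-subgroup of $H$, and consider the nonzero representation $(V_P^{M_0}/V_P^M)\otimes\CC$ of $P/M_0$. The fixed space of a subgroup $L/M_0$ has dimension $n(L)-n(LM)$, which is invariant under conjugation in $H$. On each irreducible summand $Z$ acts by a nontrivial character. Replace each summand by a Galois conjugate on which $Z$ acts by $\lambda$; this does not change the dimensions of fixed spaces. Now apply Lemma~\ref{central}, inflate to $H$, and induce to $\Gamma$.

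The socle of $\Gamma$ is a direct product of at most $d$ nonabelian simple groups and, by (R5), at most $d$ cyclic groups of each prime order. So it has composition length at most $d(\omega(\Gamma)+1)$. Starting from the zero representation, as long as the kernel contains a minimal normal subgroup, add a summand of the above kind for that subgroup. Each step shrinks the intersection of the kernel with the socle. We arrive at a faithful representation, whose underlying real representation gives the first bound.

For the second, choose $b$ with $d^2\leq b\leq d^{O(1)}$ that bounds all primes in Lemma~\ref{simple}(a). Let $p>b$, and let $P$ be a Sylow $p$-subgroup of $\Gamma$. It has a faithful representation of degree $d<p$, so it is abelian. A chief factor of $\Gamma$ of order divisible by $p$ is a $p$-group covered by a subgroup of $P$, and so $P$ centralizes it. Suppose $x\in P$ acts nontrivially on a chief factor of order prime to $p$. By coprime action, $x$ normalizes and acts nontrivially on some Sylow subgroup of that factor, hence on an irreducible summand of its Frattini quotient. This gives a section as in Lemma~\ref{frob} with $|T|\geq p>d^2$, a contradiction. So $P$ centralizes all chief factors. It therefore lies in the Fitting subgroup and is normal.

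The product $A$ of the Sylow $p$-subgroups with $p>b$ is thus an abelian normal Hall subgroup. By the Schur--Zassenhaus theorem it has a complement. The complement acts faithfully on the same sphere and has at most $b$ prime divisors, so the first bound applied to it gives the second.
\end{proof}

\section{Concluding Remarks and Open Problems}

The closest precedent for Theorem~\ref{lower} is Zimmermann's construction \cite{Zim} of groups that act topologically on $S^{d-1}$, for each $d\geq7$, without being isomorphic to subgroups of $O(d)$. His spheres are joins of a linear sphere with a homology $3$-sphere that is not simply connected. They are not PL spheres and the actions are not smooth, so they give no polytopes.

Theorems~\ref{lower} and~\ref{upper} leave two things undecided. One is the constant in the exponent. The other concerns the subgroup $A$: our argument treats its primes one at a time, and we have not excluded that very many of them could together force a larger gap.

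\begin{open}
Does $\cpd(\Gamma)\leq d$ imply $\gcpd(\Gamma)\leq d^{O(\log d)}$, with no condition on the primes dividing $|\Gamma|$? Does it even imply $\gcpd(\Gamma)\leq d^{(1+o(1))\log_2d}$?
\end{open}

We have made no effort to find small examples. Inequality (\ref{linear}) cannot be strict when $\cpd(\Gamma)\leq4$, by Mani's theorem and the geometrization of finite group actions on $S^3$ (see the discussion in \cite{Zim}). The group $\Gamma_{11,7}$ shows that it is strict in some dimension at most $18764$.

\begin{open}
What is the least $d$ for which the automorphism group of some convex $d$-polytope is not isomorphic to a subgroup of $O(d)$?
\end{open}

\begin{thebibliography}{99}
\small

\bibitem{AI} K.~A. Adiprasito and I.~Izmestiev, Derived subdivisions make every PL sphere polytopal, \emph{Israel J. Math.} 208 (2015), 443--450.

\bibitem{Asch} M.~Aschbacher, \emph{Finite Group Theory}, 2nd ed., Cambridge University Press, 2000.

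\bibitem{BEK} J.~Bokowski, G.~Ewald and P.~Kleinschmidt, On combinatorial and affine automorphisms of polytopes, \emph{Israel J. Math.} 47 (1984), 123--130.

\bibitem{CLS} A.~Chirvasitu, F.~Ladisch and P.~Sober\'on, Non-commutative groups as prescribed polytopal symmetries, arXiv:1907.10022.

\bibitem{Doi} J.-P. Doignon, Any finite group is the group of some binary, convex polytope, arXiv:1602.02987.

\bibitem{DH} R.~M. Dotzel and G.~C. Hamrick, $p$-group actions on homology spheres, \emph{Invent. Math.} 62 (1981), 437--442.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

\bibitem{Gre} J.~A. Green, The characters of the finite general linear groups, \emph{Trans. Amer. Math. Soc.} 80 (1955), 402--447.

\bibitem{GZ} A.~Guazzi and B.~Zimmermann, On finite simple groups acting on homology spheres, \emph{Monatsh. Math.} 169 (2013), 371--381.

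\bibitem{Hup} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Ill} S.~Illman, Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group, \emph{Math. Ann.} 233 (1978), 199--220.

\bibitem{LS} V.~Landazuri and G.~M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.

\bibitem{Mani} P.~Mani, Automorphismen von polyedrischen Graphen, \emph{Math. Ann.} 192 (1971), 279--303.

\bibitem{Mil} J.~Milnor, \emph{Lectures on the $h$-Cobordism Theorem}, Princeton University Press, 1965.

\bibitem{Oli} B.~Oliver, Fixed point sets and tangent bundles of actions on disks and Euclidean spaces, \emph{Topology} 35 (1996), 583--615.

\bibitem{OS} B.~Oliver and Y.~Segev, Fixed point free actions on $\mathbb Z$-acyclic 2-complexes, \emph{Acta Math.} 189 (2002), 203--285.

\bibitem{SSW} E.~Schulte, P.~Sober\'on and G.~I. Williams, Prescribing symmetries and automorphisms for polytopes, arXiv:1902.05439.

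\bibitem{SW} E.~Schulte and G.~I. Williams, Polytopes with preassigned automorphism groups, arXiv:1505.06253.

\bibitem{Seg} G.~Segal, Equivariant $K$-theory, \emph{Publ. Math. IH\'ES} 34 (1968), 129--151.

\bibitem{Zim} B.~P. Zimmermann, On topological actions of finite, non-standard groups on spheres, arXiv:1602.04599.

\end{thebibliography}

\end{document}
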